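\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wth}[1]{\widehat{\widetilde{#1}}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fl}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title[Dispersion relations for which direct linearization closes]
{Dispersion relations for which direct linearization closes, and lattice BSQ type systems of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang, Zhao and Nijhoff derived Hietarinta's lattice Boussinesq systems by direct linearization with a cubic dispersion relation. For generic lattice parameters, we determine all analytic dispersion relations $\kappa=\omega(k)$ for which this scheme yields two-dimensional lattice equations. Such equations exist if and only if $g(\omega(k))=g(k)$ for a nonconstant rational function $g$. Otherwise the solitons interpolate generic data on every finite set. A system that determines the top corner of a quadrilateral exists if and only if $g$ can be taken to be a polynomial. For every rational $g$ we give a closed system, prove its multidimensional consistency and derive a Lax pair. For polynomial $g$, one formula extends the systems (A-2), (B-2) and (C-3) to every order.
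\end{abstract}

\maketitle

\section{Introduction}

The extended lattice Boussinesq (BSQ) system
\begin{subequations}\label{bsq}
\begin{gather}
\wt u_{0,1}+u_{1,0}=p(\wt u-u)+u\wt u,\qquad \wh u_{0,1}+u_{1,0}=q(\wh u-u)+u\wh u,\label{bsqa}\\
\frac{g(-q)-g(-p)}{p-q+\wh u-\wt u}=\frac{g(-q)-g(-p)}{p-q}+(p+q-\alpha_2)(u-\wth u)-u\wth u+\wth u_{1,0}+u_{0,1},
\end{gather}
\end{subequations}
with $g(k)=k^3+\alpha_2k^2+\alpha_1k$, deforms the order three member of the lattice Gel'fand--Dikii (GD) hierarchy of \cite{GD}. Here $u,u_{1,0},u_{0,1}$ depend on $(n,m)\in\mathbb Z^2$, the numbers $p,q$ are lattice parameters, and
\[ \wt u=u(n+1,m),\qquad \wh u=u(n,m+1),\qquad \wth u=u(n+1,m+1). \]
Up to a point transformation, \eqref{bsq} is case (B-2) in Hietarinta's list \cite{H} of three-component systems consistent around the cube. Zhang, Zhao and Nijhoff \cite{ZZN} obtained it, together with the cases (A-2), (C-3) and (C-4), from one direct linearization (DL) scheme. In that scheme the plane waves
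\be\label{PQ}
P^nQ^m,\qquad P=\frac{p+k}{p+\kappa},\quad Q=\frac{q+k}{q+\kappa},
\ee
are superposed subject to the dispersion relation $g(\kappa)=g(k)$. They wrote the constitutive relations for polynomials $g$ of any degree, and closed them for cubics.

Fu and Nijhoff \cite{FN} later gave coupled $\tau$-function systems for all polynomials $g$. Tela, Zhao and Zhang \cite{TZZ} found quartic analogues of Hietarinta's systems, some of which become multidimensionally consistent when further equations are adjoined. Consistent systems of all orders are known for the modified GD hierarchy \cite{ALN,Dol}. Recent work at order three includes elliptic solutions \cite{NSZ} and an analogue of Q3 \cite{SZN}; see also the review \cite{HZ}. The principle that a rational $g$ should also give a reduction is familiar from the dressing method \cite{ZM} and from rational reductions of KP \cite{Kr}, with discrete examples in \cite{WH}. All these works start from a suitable dispersion relation. We know of no earlier determination of which relations are suitable, and this is the question answered here.

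By a \emph{dispersion relation} we mean any nonempty family of holomorphic functions $\kappa=\omega_j(k)$ on domains in $\C$, none of them constant or equal to $k$. An \emph{invariant} is a nonconstant rational function $g$ with $g\circ\omega_j=g$ for all $j$. If there is one, $g$ will denote an invariant of least degree $N$, normalized by a M\"obius map so that $g(\infty)=\infty$. We write $e$ for the order of this pole and put
\[ d=2N-1-e. \]
Thus $g$ is a polynomial exactly when $e=N$. Whenever $g$ exists, the lattice parameters $p_1=p$, $p_2=q$, $p_3,\dots$ are assumed generic in the following sense:
\be\label{G}
\text{the values $g(-p_i)$ are finite, distinct, and not critical values of $g$.}
\ee
The scalar objects of the DL scheme, such as $u$ and $u_{i,j}$, are called \emph{fields}; they are defined in section 2. A \emph{corner system} is a finite set $\Phi$ of rational expressions in the fields and their shifts, not all constant on the solitons, such that on the solitons $\wth\Phi$ is a rational function of $\Phi,\wt\Phi,\wh\Phi$. System \eqref{bsq} is an example.

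\begin{thm} The solitons of an arbitrary dispersion relation have these properties.
\begin{enumerate}
\item[(i)] If there is no invariant, every polynomial relation among the fields remains true when $k$ and $\kappa$ are unconstrained. For each finite $W\subset\mathbb Z^2$, the restrictions $u|_W$ cover a nonempty Zariski open subset of $\C^W$. Hence $u$ obeys no equation on $\mathbb Z^2$.
\item[(ii)] If there is an invariant, $2N-1$ fields obey the closed system \eqref{rat}, which is multidimensionally consistent and has an $N\times N$ Lax pair. The number of algebraically independent values of $u$ on an $\ell\times\ell$ box is $2d\ell+O(1)$. Hence $u$ obeys a polynomial lattice equation. No such equation fits in $d$ consecutive columns or rows.
\item[(iii)] A corner system exists if and only if there is an invariant and $g$ is a polynomial.
\item[(iv)] For a polynomial $g$ of any degree $N\ge3$, equations \eqref{edge} and \eqref{face} form a corner system with $N(N-1)/2$ components. It is consistent around the cube and has an $N\times N$ Lax pair. For $N=3$ it specializes to {\rm(A-2)}, {\rm(B-2)} and {\rm(C-3)}.
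\end{enumerate}
\end{thm}

For instance, the conic $\kappa^2+\epsilon k\kappa+k^2=1$ is a BSQ dispersion relation when $\epsilon=1$. At infinity $\kappa/k$ tends to a root $\eta$ of $\eta^2+\epsilon\eta+1$, and an invariant forces $\eta^e=1$. So for all but countably many $\epsilon$ there is no lattice equation for $u$ on any stencil.

Section 2 sets up the scheme and section 3 proves (i). Sections 4 and 5 treat rational and polynomial invariants, and section 6 gives the Lax pairs.

\section{Direct linearization and constitutive relations}

\subsection{Cauchy matrix scheme}

We use the Cauchy matrix form of the DL scheme, cf.\ \cite{NAH,ZZN}, on a lattice with finitely many directions and distinct parameters $p_i$. Put
\[ \rho(k)=\prod_i(p_i+k)^{n_i},\qquad \theta(k,\kappa)=\rho(k)/\rho(\kappa). \]
A \emph{soliton} is given by a finite list of triples $(k_i,\kappa_i,c_i)$ with $k_i\ne\kappa_j$ for all $i,j$. We call $k_i,\kappa_i$ its wave numbers and $c_i$ its amplitudes. It defines a column $\bs r$, a row $\bs s$ and three matrices,
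\[ r_i=\rho(k_i),\quad s_j=\frac{c_j}{\rho(\kappa_j)},\quad M_{ij}=\frac{r_is_j}{k_i-\kappa_j},\quad K={\rm diag}(k_i),\quad K'={\rm diag}(\kappa_i). \]
The \emph{fields} are the values, at lattice sites, of
\be
\fl fh=\bs s\,h(K')\,(1+M)^{-1}f(K)\,\bs r ,
\ee
where $f$ and $h$ are rational functions of a variable $k$. The objects of \cite{ZZN} are $u_{i,j}=\fl{k^i}{(-k)^j}$, $u=\fl11$ and
\begin{gather*}
v_a=1-\fl{\tfrac1{a+k}}1,\qquad s_a=a+\fl{\tfrac1{a+k}}k,\\
w_b=1+\fl1{\tfrac1{b+k}},\qquad s_{a,b}=-\fl{\tfrac1{a+k}}{\tfrac1{b+k}}.
\end{gather*}

The following formulae are derived in the Appendix. For all wave numbers,
\be\label{KP}
\wt{\fl f{(p+k)h}}=\fl{(p+k)f}h-\wt{\fl f1}\,\fl1h .
\ee
Suppose next that $g(k_i)=g(\kappa_i)$ for all $i$. Put $g_p(k)=(g(k)-g(-p))/(k+p)$, and separate variables in the divided differences,
\[ \frac{g(k)-g(\kappa)}{k-\kappa}=\bs b(\kappa)\bs a(k),\qquad \frac{g_p(k)-g_p(\kappa)}{k-\kappa}=\bs b_p(\kappa)\bs a_p(k), \]
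with rows $\bs b,\bs b_p$ and columns $\bs a,\bs a_p$ of rational functions. Then
\begin{align}
\fl{gf}h-\fl f{gh}&=\fl f{\bs b}\,\fl{\bs a}h,\label{red}\\
\wt{\fl{g_pf}h}-\fl f{g_ph}&=\fl f{\bs b_p}\,\wt{\fl{\bs a_p}h}.\label{redp}
\end{align}
Each shift relation has a counterpart in every lattice direction. For polynomial $g$, \eqref{KP}--\eqref{redp} are the constitutive relations of \cite{ZZN}. Finally, put
\[ \psi_f(z)=f(z)-\fl f{\tfrac1{z-k}},\qquad \psi^*_h(z)=h(z)-\fl{\tfrac1{k-z}}h . \]
If a triple $(z,z',c)$ is appended to the list, then
\be\label{var}
\partial_c\fl fh\big|_{c=0}=\theta(z,z')\,\psi_f(z)\,\psi^*_h(z').
\ee

Solitons correspond to discrete integration measures in the DL scheme, so our non-existence results apply a fortiori to general measures. The closed systems below use only \eqref{KP}--\eqref{redp}, whose derivation is the same when $M$ is an integral operator.

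\subsection{Relations among the fields}

An irreducible algebraic curve in the $(k,\kappa)$-plane is \emph{admissible} if it is neither the diagonal nor a line on which $k$ or $\kappa$ is constant. Below, $D$ is the union of the graphs of a dispersion relation, a union of admissible curves, or $\C^2$. A $D$-soliton has all $(k_i,\kappa_i)$ in $D$.

Let $I(D)$ be the ideal of \emph{relations}, that is, of polynomials in the fields which vanish on every $D$-soliton where they are defined. By continuity, a relation need only be checked for wave numbers outside any given finite set. A lattice translation merely rescales the amplitudes, so it preserves $I(D)$. The \emph{symbol} of the field $\fl fh$ is $\theta(k,\kappa)f(k)h(\kappa)$, with $\theta$ taken at the site of the field.

\begin{lem}\label{basic}
Let $\phi=(\phi_1,\dots,\phi_t)$ be a tuple of fields.
\begin{enumerate}
\item[(a)] If $D'$ lies in the Zariski closure of $D$, then $I(D)\subset I(D')$.
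\item[(b)] Let $X\subset\C^t$ be the Zariski closure of the values of $\phi$ on $D$-solitons. Then $X$ is irreducible. For one fixed list of wave numbers, the values obtained by varying the amplitudes cover a nonempty Zariski open subset of $X$.
\item[(c)] If the symbols of the $\phi_i$ are linearly independent on $D$, then the values of $\phi$ on $D$-solitons of small amplitude fill a neighbourhood of $0$ in $\C^t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Evaluate a polynomial in the fields on a list of length $j$ and expand it in the amplitudes. The coefficients are rational in the wave numbers. If they vanish on $D^j$, they vanish on its Zariski closure, wherever the fields are defined.

(b) For a fixed list of wave numbers, $\phi$ is a rational map of the amplitudes, so its image has irreducible closure. Choose a list for which this closure $X_0$ has maximal dimension. Append any second list whose wave numbers differ from those of the first. The new closure is irreducible and contains both images, as one sees by setting amplitudes to zero. It therefore equals $X_0$. Such second lists are dense among all lists, so $X=X_0$. The image of a rational map contains a Zariski open subset of its closure.

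(c) Choose $t$ points of $D$ at which the matrix of symbols is invertible, and move them slightly so that $k_i\ne\kappa_j$. This matrix is the Jacobian of $\phi$ with respect to the amplitudes at $c=0$. The inverse function theorem applies.
\end{proof}

By (b) the ideal $I(D)$ is prime. We write $\F$ for the fraction field of the ring of polynomials in the fields modulo $I(D)$. Rational identities and algebraic independence on the solitons are understood in $\F$.

\section{Soliton resonances and the dispersion curve}

Two KP solitons with wave numbers $(k,z)$ and $(z,\kappa)$ resonate and produce a third with wave numbers $(k,\kappa)$. This is Miles' resonance \cite{Mi}. We use it to enlarge $D$ without losing any relation.

For admissible curves $C_1,C_2$, consider the pairs $(k,\kappa)$ such that $(k,z)\in C_1$ and $(z,\kappa)\in C_2$ for some $z$. They form a constructible set with finite fibres over both coordinates. Up to finitely many points, it is therefore a finite union of admissible curves and possibly the diagonal. We call these admissible curves the \emph{composites} of $C_1$ and $C_2$.

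\begin{lem}\label{res}
Let $D$ be a union of admissible curves, and let $C$ be a composite of two of them, $C_1$ and $C_2$, possibly equal. Then $I(D\cup C)=I(D)$.
\end{lem}

\begin{proof}
Put $\tau=\det(1+M)$. The determinant formula for a rank one perturbation, followed by expansion in principal minors, gives
\be\label{minors}
\tau\,\big(1+\fl fh\big)=\sum_J\ \prod_{i\in J}c_i\theta(k_i,\kappa_i)\ \det\Big(\frac1{k_i-\kappa_j}+f(k_i)h(\kappa_j)\Big)_{i,j\in J}.
\ee
The sum runs over all subsets $J$ of the list, and $f=0$ gives $\tau$ itself.

Let $F\in I(D)$. We show that $F$ vanishes on $(D\cup C)$-solitons by induction on the number of triples taken from $C$. Single out one of them, $(k,\kappa,c)$, and fix the others. By continuity we may discard finitely many points of $C$. So we may assume that there is $z$ with $(k,z)\in C_1$ and $(z,\kappa)\in C_2$ which differs from all wave numbers on the list, from the $-p_i$, and from the poles of the functions $f,h$ occurring in $F$.

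Replace $(k,\kappa,c)$ by the two triples
\[ (k,z,c_1),\qquad (z+\varepsilon,\kappa_\varepsilon,c_2),\qquad c_1=c_2=\sqrt{-c\varepsilon}, \]
numbered $1$ and $2$, where $(z+\varepsilon,\kappa_\varepsilon)$ tends to $(z,\kappa)$ along $C_2$. In \eqref{minors} the entry $(2,1)$ equals $1/\varepsilon+O(1)$, and all other entries stay bounded. Terms in which $J$ contains exactly one of $1,2$ therefore tend to zero. If $J$ contains both, then
\[ \varepsilon^{-1}c_1c_2\,\theta(k,z)\,\theta(z+\varepsilon,\kappa_\varepsilon)\longrightarrow-c\,\theta(k,\kappa). \]
The cofactor of the entry $(2,1)$ tends to minus the determinant in which the two pairs are replaced by the single pair $(k,\kappa)$. So \eqref{minors} tends to its value for the original list, at every site. By induction $F$ vanishes on the modified lists, and hence it vanishes in the limit.
\end{proof}

For $g=A/B$ with $A,B$ coprime, let $\Gamma_g$ be the curve
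\[ \frac{A(k)B(\kappa)-A(\kappa)B(k)}{k-\kappa}=0 . \]
It is reduced and its components are admissible. An invariant of $D$ is a nonconstant rational function with equal values at $k$ and $\kappa$ on $D$. The second half of the next proof is the classical argument behind L\"uroth's theorem; see \cite{Be,PS} for the general theory of finite correspondences.

\begin{prop}\label{dich}
If $D$ has no invariant, then $I(D)=I(\C^2)$. Otherwise $I(D)=I(\Gamma_g)$, where $g$ is an invariant of least degree, and every invariant is a rational function of $g$.
\end{prop}

\begin{proof}
If $D$ is Zariski dense, it has no invariant and Lemma \ref{basic}(a) applies. Otherwise the same lemma lets us replace $D$ by its closure, a finite union of admissible curves. Let $\mathcal S$ be the smallest set of admissible curves that contains these and is closed under taking composites. Each soliton uses only finitely many curves, so Lemma \ref{res} gives $I(\bigcup\mathcal S)=I(D)$. Also, $\bigcup\mathcal S$ has the same invariants as $D$. If $\mathcal S$ is infinite, its union is Zariski dense and we are in the first case.

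Suppose that $\mathcal S$ is finite. Let $R$ be the union of its curves and the diagonal, with reduced equation $\sum_{j=0}^NG_j(k)\kappa^j=0$ and $G_N\ne0$. For all but finitely many $k$, the set $R(k)=\{\kappa:(k,\kappa)\in R\}$ has $N$ elements. For generic $k$ and any $z\in R(k)$, closure under composites gives $R(z)\subset R(k)$. Counting then gives $R(z)=R(k)$. Since $k\in R(k)$, the curve $R$ is symmetric, so each $G_j$ has degree at most $N$.

The ratios $G_j/G_N$ are, up to sign, the elementary symmetric functions of $R(k)$. They therefore take equal values at $k$ and $z$. They are not all constant, because $k\in R(k)$. A nonconstant one, $g$, has degree at most $N$ and is constant on the generic sets $R(k)$. Hence it has degree $N$ and these sets are its fibres. Thus $\bigcup\mathcal S=\Gamma_g$. Any other invariant is constant on the same fibres, so it is a rational function of $g$.
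\end{proof}

The functions $P,Q$ of \eqref{PQ} are algebraically independent on $\C^2$. So the symbols $P^nQ^m$ of the values $u(n,m)$ are linearly independent there, and by Lemma \ref{basic}(c) the ideal $I(\C^2)$ contains no nonzero polynomial in these values. Part (i) of the Theorem now follows from Proposition \ref{dich} and Lemma \ref{basic}(b).

\section{Rational case}

In this section there is an invariant. By Proposition \ref{dich} we may take $D=\Gamma_g$. We write $g=A/B$ with $A$ monic of degree $N$ and $\deg B=N-e$.

\subsection{Closed-form lattice equations}

Let $V$ and $V'$ be the spaces of functions $F/B$, where $F$ is a polynomial of degree less than $N$ and $N-1$ respectively. Then $1\in V$ and $V=V'\oplus\C g_p$. The entries of $\bs a,\bs b$ can be taken in $V$, and those of $\bs a_p,\bs b_p$ in $V'$. The unknowns are two linear forms on $V$,
\[ x(f)=\fl f1,\qquad y(f)=\fl1f,\qquad x(1)=y(1)=u, \]
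which makes $2N-1$ components. They satisfy, for all $f\in V'$,
\begin{subequations}\label{rat}
\begin{gather}
\wt x(g_p)=y(g_p)+y(\bs b_p)\,\wt x(\bs a_p),\qquad \wh x(g_q)=y(g_q)+y(\bs b_q)\,\wh x(\bs a_q),\label{rata}\\
\wh x\big((p+k)f\big)-\wt x\big((q+k)f\big)=(p-q+\wh u-\wt u)\,\wth x(f),\label{ratb}\\
\wt y\big((p+k)f\big)-\wh y\big((q+k)f\big)=(p-q+\wh u-\wt u)\,y(f).\label{ratc}
\end{gather}
\end{subequations}
The edge equations \eqref{rata} are \eqref{redp} with $f=h=1$. Equation \eqref{ratb} is the difference of \eqref{KP}, with $h=1$, on the two edges entering the top corner. Equation \eqref{ratc} is the difference of \eqref{KP}, with first argument $1$, on the two edges leaving the bottom corner.

The system determines $(\wh x,\wh y)$ from the other three vertices. Indeed, \eqref{ratb} and the second equation of \eqref{rata} are $N$ affine equations for $\wh x$. When the given data vanish, they say that $\wh x$ vanishes on $(p+k)V'$ and on $g_q$. These span $V$, because $g_q(-p)\ne0$ by \eqref{G}. Then \eqref{ratc} and $\wh y(1)=\wh x(1)$ fix $\wh y$, since $V=\C\oplus(q+k)V'$. We call the resulting rational map a \emph{flip}. It exchanges two consecutive steps of a lattice path. It is regular at the zero data and fixes them.

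\subsection{Multidimensional consistency}

Common soliton solutions are usually taken as evidence of consistency, cf.\ \cite{FN}. They give a proof once they are shown to fill an open set of initial data.

\begin{prop}\label{cons}
Prescribe $(x,y)$ on a path with three steps, in the directions $p_1,p_2,p_3$, subject to the edge equations. Flips preserve the edge equations, and the two sequences of three flips that reverse the order of the steps give the same result.
\end{prop}

\begin{proof}
The edge equations determine $\wt x(g_p)$. So the following are free coordinates on the data: $x$ at the first vertex, $x|_{V'}$ at the later ones, and at each vertex the restriction of $y$ to a complement of $\C$ in $V$. The assertions are identities between rational functions of these coordinates, regular at zero.

Identify $V$ with the space of numerators and take $(p+k)V'$ as the complement. Then these functions also depend regularly on the coefficients of $A$ and $B$, as long as $\deg B<N$ and \eqref{G} holds. It is therefore enough to treat generic $A,B$. We assume that $e=1$ and that $B$ has simple roots, and we now use $V'$ as the complement.

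The identities hold on solitons. By Lemma \ref{basic}(c), it remains to show that the symbols of the coordinates are independent. Suppose that on $\Gamma_g$
\[ c+\sum_{l=0}^{j}\theta_l\,\big(f_l(k)+h_l(\kappa)\big)=0,\qquad \theta_l=\prod_{i=1}^{l}\frac{p_i+k}{p_i+\kappa},\qquad f_l,h_l\in V', \]
where $j\le3$ and $c$ is a constant. For each root $b$ of $B$, the curve has a branch on which $\kappa\to b$ and $k$ grows like $1/(\kappa-b)$. After division by $\theta_j$, all terms other than $h_j(\kappa)$ are bounded on this branch. Thus $h_j$ has no poles. It vanishes at infinity, so $h_j=0$.

If $j\ge1$, only $\theta_j$ has poles where $\kappa=-p_j$. At these points of $\Gamma_g$, $k$ runs over the $N-1$ zeros of $g_{p_j}$. By \eqref{G} they are distinct and differ from the $-p_i$. So $f_j$ vanishes at all of them, and $f_j=0$ because its numerator has degree at most $N-2$. Descending to $j=0$ leaves $c+f_0(k)=0$, whence $c=0$ and $f_0=0$.
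\end{proof}

\subsection{Scalar equations}\label{scalar}

Let $\delta(\ell)$ be the transcendence degree of the values $u(n,m)$ with $0\le n,m<\ell$.

For a lower bound, note that $A(k)B(\kappa)=A(\kappa)B(k)$ is a reduced curve of degree $d+1$, smooth at $(-q,-q)$. A generic line $Q={\rm const}$ through that point meets it in $d$ further distinct points, which lie on $\Gamma_g$. On such a line $P$ is a nonconstant M\"obius function, so it takes $d$ distinct values at these points. Hence the functions $P^nQ^m$ with $0\le n<d$ and $m\in\mathbb Z$ are linearly independent on $\Gamma_g$. By Lemma \ref{basic}(c), no equation for $u$ fits in $d$ columns. The same holds for rows.

It follows that the image of $\Gamma_g$ in the $(P,Q)$-plane has an equation of degree at least $d$ in each variable. For $\ell\ge d$, its multiples of degree less than $\ell$ in each variable form a space of dimension at most $(\ell-d)^2$. Lemma \ref{basic}(c) gives
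\be\label{low}
\delta(\ell)\ge\ell^2-(\ell-d)^2=2d\ell-d^2 .
\ee
The argument applies equally to any field $\fl fh$ with $f,h\neq0$.

For an upper bound, follow the bottom and right sides of the box, keeping track of $x$, $y$ and the fields $\fl{k^i}{k^j}$ with $i+j<e$. Polynomials of degree less than $e$ lie in $V$. At each step, \eqref{rata} leaves $N-1$ new values in the shifted $x$. Equation \eqref{KP} then determines all the shifted $\fl{k^i}{k^j}$, by induction on $j$. This fixes the shifted $y$ on a subspace of dimension $e$ and leaves $N-e$ further values. So each step adds at most $d$ independent values. Flips then fill the box; their denominators are nonzero in $\F$, since they do not vanish on the zero solution.

Therefore $\delta(\ell)=2d\ell+O(1)$. This is less than $\ell^2$ for large $\ell$, so $u$ obeys a polynomial equation. This proves part (ii), apart from the Lax pair.

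We can now list all cases in which $u$ obeys an equation on the $3\times3$ stencil. They must have $d\le2$, so $(N,e)$ is $(2,2)$, $(3,3)$ or $(2,1)$. The first two give the lattice potential KdV equation and the nine-point form of \eqref{bsq}, cf.\ \cite{GD,HZ}. In the third, a translation of $k$ lets us take $g=k+\gamma/k$. With $v=1-x(1/k)$ and $w=1+y(1/k)$, equations \eqref{rata} and \eqref{ratb} give
\[ \gamma\wt vw=\gamma+p(\wt u-u),\qquad \gamma\wh vw=\gamma+q(\wh u-u),\qquad \gamma\wth vw=\chi(\wh u-\wt u), \]
where $\chi(t)=(\gamma(p-q)+pqt)/(p-q+t)$. Eliminating $v$ and $w$, and writing $u=u(n,m)$, we find
\[ \frac{\gamma+p\,(u(n+1,m)-u)}{\gamma+p\,(u-u(n-1,m))}\cdot\frac{\gamma+q\,(u-u(n,m-1))}{\gamma+q\,(u(n,m+1)-u)}=\frac{\chi(u-u(n+1,m-1))}{\chi(u(n-1,m+1)-u)} . \]
This equation is of the known discrete relativistic Toda type, cf.\ \cite{AS}. So all three cases occur, and there are no others.

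\section{Polynomial case}

\subsection{Corner systems require a polynomial invariant}

Suppose that there is no invariant, or that $e<N$. By Proposition \ref{dich} we may take $D=\C^2$ or $D=\Gamma_g$. We first choose meromorphic germs $(k(t),\kappa(t))$ in $D$ such that $k\to\infty$ and $\kappa\to b$ as $t\to0$, where $b$ is finite and differs from the $-p_i$. We arrange that the Zariski closure $D'$ of these germs satisfies
\be\label{same}
I(D')=I(D).
\ee

If $D=\C^2$, the single transcendental germ $(1/t,\,b+t\exp t)$ will do. If $D=\Gamma_g$, consider the $N$ roots of $g=t^{-N!}$, which are meromorphic in $t$. Of these, $e$ tend to infinity and $N-e$ tend to finite poles of $g$. Pair each root of the first kind with each root of the second. Any invariant of $D'$ then takes the same value at all $N$ roots. So $g$ has least degree for $D'$ as well, and Proposition \ref{dich} gives \eqref{same}.

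Fix one of the germs and substitute it for $(z,z')$ in \eqref{var}. The expansions
\begin{align*}
\psi_f(z)&=f(z)-\sum_{j\ge0}z^{-j-1}\fl f{k^j},\\
\psi^*_h(z')&=h(z')-\sum_{j\ge0}(z'-b)^j\fl{(k-b)^{-j-1}}h
\end{align*}
turn the result into a Laurent series in $t$ whose coefficients are polynomials in the fields. A relation vanishes identically in $c$, so the coefficients of its derivative are again relations. Thus \eqref{var} defines a derivation $\partial:\F\to\F((t))$. It satisfies
\[ \partial\wt\phi=P(t)\,\wt{\partial\phi},\qquad \partial\wh\phi=Q(t)\,\wh{\partial\phi}, \]
and $P(t)$, $Q(t)$ have poles of the same order $\sigma\ge1$.

Let $\Phi\subset\F$ be a corner system. If $\partial\Phi\ne0$, let $j_0$ be the least order in $t$ of the series $\partial\phi$ with $\phi\in\Phi$. Every rational function of $\Phi,\wt\Phi,\wh\Phi$ has a derivative of order at least $j_0-\sigma$. But some element of $\wth\Phi$ has a derivative of order $j_0-2\sigma$, a contradiction. Hence $\partial\Phi=0$ for each germ.

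For a given soliton, \eqref{var} is rational in $(z,z')$. So the first variation of $\Phi$ vanishes for all $(z,z')\in D'$. By \eqref{minors}, appending a pair of wave numbers already on the list just adds $c$ to its amplitude. Thus on $D'$-solitons $\Phi$ does not depend on the amplitudes. By Lemma \ref{basic}(b) and \eqref{same}, all elements of $\Phi$ are constants in $\F$, contrary to the definition of a corner system.

This proves necessity in part (iii). Sufficiency for $N=2$ is the lattice potential KdV equation. For $N\ge3$ it follows from the next construction.

\subsection{Closed-form lattice equations}

Let $g$ be a monic polynomial of degree $N\ge3$. Choose nonzero polynomials $\mu=\mu_1k+\mu_0$ and $\nu=\nu_1k+\nu_0$, and put $Z_{i,j}=\fl{k^i/\mu}{k^j/\nu}$ for $i,j\ge0$. The unknowns are the $N(N-1)/2$ fields with $i+j\le N-2$. We abbreviate
\begin{gather*}
X_i=\fl{k^i/\mu}1=\nu_1Z_{i,1}+\nu_0Z_{i,0},\qquad Y_j=\fl1{k^j/\nu}=\mu_1Z_{1,j}+\mu_0Z_{0,j},\\
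v=1-\mu_1X_0,\qquad w=1+\nu_1Y_0,\qquad \Delta=p\wt w-q\wh w+\nu_0(\wh Y_0-\wt Y_0).
\end{gather*}
Equation \eqref{KP} gives the edge equations
\be\label{edge}
\wt Z_{i,j+1}+p\wt Z_{i,j}+\wt X_iY_j=Z_{i+1,j}+pZ_{i,j},\qquad i+j\le N-3,
\ee
imposed in every direction. On solitons they hold for all $i,j$. Take $j=0$ on the two edges entering the top corner. The coefficients of $\wth Z_{i,1}$ are $\wh w$ and $\wt w$, and its elimination gives
\be\label{corner}
\Delta\,\wth Z_{i,0}=\wt w\,(\wh Z_{i+1,0}+p\wh Z_{i,0})-\wh w\,(\wt Z_{i+1,0}+q\wt Z_{i,0}).
\ee

For $i\le N-3$ this follows from \eqref{edge}. For $i=N-2$ it contains $Z_{N-1,0}$, which we must remove. Write $g_p=\sum_{l=0}^{N-1}\gamma_l(p)k^l$ and define
\begin{multline}\label{Hp}
H_p=\sum_{l=0}^{N-1}\gamma_l(p)\,(\wt Z_{l,0}-Z_{0,l})\\
-\sum_{i+j\le N-2}\gamma_{i+j+1}(p)\,(\mu_1\wt Z_{i+1,0}+\mu_0\wt Z_{i,0})(\nu_1Z_{0,j+1}+\nu_0Z_{0,j}),
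\end{multline}
\emph{with $\wt Z_{N-1,0}$ and $Z_{0,N-1}$ replaced by zero}. Before this replacement the expression vanishes, by \eqref{redp} with $f=1/\mu$ and $h=1/\nu$. Since $N\ge3$, the two omitted fields occur linearly. As $\gamma_{N-1}=1$, we get
\[ H_p+v\,\wt Z_{N-1,0}-\wt w\,Z_{0,N-1}=0 . \]
Eliminating $Z_{0,N-1}$ between this and its $q$-counterpart gives
\[ v\,(\wt w\wh Z_{N-1,0}-\wh w\wt Z_{N-1,0})=\wh wH_p-\wt wH_q. \]
The bracket is the combination needed in \eqref{corner}. We obtain the face equation
\be\label{face}
v\,\big(\Delta\,\wth Z_{N-2,0}-p\,\wt w\,\wh Z_{N-2,0}+q\,\wh w\,\wt Z_{N-2,0}\big)=\wh w\,H_p-\wt w\,H_q .
\ee

\begin{prop}\label{cac}
Prescribe generic values of all the unknowns at the origin, and of $Z_{0,0},\dots,Z_{N-2,0}$ at its forward neighbours. These data extend uniquely to a solution of \eqref{edge} and \eqref{face} on the unit cube of any dimension.
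\end{prop}

\begin{proof}
Given $Z$ and the $\wt Z_{i,0}$, equations \eqref{edge} determine the other $\wt Z_{i,j}$ by induction on $j$, with division only by $w$. Equations \eqref{corner} for $i\le N-3$ and \eqref{face} determine the $\wth Z_{i,0}$, with division only by $\Delta$ and $v$. So every way of filling the cube is a rational map of the data, regular at zero. On small solitons all these maps agree and all the equations hold.

By Lemma \ref{basic}(c), it suffices to show that the symbols of the data are independent. Up to the factor $\mu(k)\nu(\kappa)$, a linear relation among them reads
\[ F(k,\kappa)+\sum_lf_l(k)\,\frac{p_l+k}{p_l+\kappa}=0\quad\text{on }\Gamma_g, \]
where $F$ and the $f_l$ are polynomials of degree at most $N-2$. The poles at $\kappa=-p_l$ force $f_l$ to vanish at the $N-1$ distinct zeros of $g_{p_l}$, so $f_l=0$. Then $F$ vanishes on a reduced curve of degree $N-1$, so $F=0$.
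\end{proof}

\subsection{Identification with the lattice BSQ systems}

Three choices of $\mu,\nu$ give three hierarchies. For $N=3$ their variables and edge equations are as follows.
\medskip

\noindent{\bf\underline{Case B-2}:} Take $\mu=\nu=1$. Then $Z_{i,j}=(-1)^ju_{i,j}$, and \eqref{edge} is \eqref{bsqa}.
\medskip

\noindent{\bf\underline{Case A-2}:} Take $\mu=k+a$ and $\nu=1$. Then $v_a=1-Z_{0,0}$, $s_a=a+Z_{0,1}$ and $u=Y_0$, and \eqref{edge} reads
\[ \wt s_a=(p+u)\wt v_a-(p-a)v_a. \]

\noindent{\bf\underline{Case C-3}:} Take $\mu=k+a$ and $\nu=k+b$. Then $s_{a,b}=-Z_{0,0}$, $v_a=v$ and $w_b=w$, and \eqref{edge} reads
\[ 1+(p-a)s_{a,b}-(p-b)\wt s_{a,b}=\wt v_aw_b. \]

These are the edge equations of \cite[\S3]{ZZN}. In each case both \eqref{face} and the face equation given there fix the one remaining corner variable. They agree on solitons, and hence identically, since solitons fill an open set of data. The point transformations to Hietarinta's variables, and from (C-3) to (C-4), are in \cite[\S4]{ZZN}.

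Our systems have $N-1$ free values per lattice step. By \eqref{low}, no corner system that contains a nonzero field can have fewer. In particular, a corner system of three fields with one equation per edge has at most two free values per step, so it requires $e=N\le3$. The cubic of \cite{ZZN} is therefore the most general dispersion relation that leads to systems of Hietarinta's form.

\section{Lax representations}

\noindent{\bf\underline{Rational case}:} Take $\bs a=(1,k,\dots,k^{N-1})^T/B$. Define a constant matrix $\Lambda$, column $\bs\xi$ and row $\bs\eta$ by
\[ k\,\bs a=\Lambda\bs a+g\,\bs\xi,\qquad \bs\eta\,\bs a=1 . \]
Put $\bs\psi=\psi_{\bs a}(z)$ and $\lambda=g(z)$. For $h=1/(z-k)$ we have $(p+k)h=(p+z)h-1$ and $gh=\lambda h-\bs b(k)\bs a(z)$. So \eqref{KP} and \eqref{red} give
\[ (p+z)\,\wt\psi_f=\psi_{(p+k)f}-\wt x(f)\,\psi_1,\qquad \psi_g=\lambda\psi_1+y(\bs b)\,\bs\psi . \]
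Hence $\bs\phi=\rho(z)\bs\psi$ satisfies $\wt{\bs\phi}=\bs L_p\bs\phi$ and $\wh{\bs\phi}=\bs L_q\bs\phi$, where
\be
\bs L_p=p+\Lambda+\lambda\,\bs\xi\bs\eta-\wt x(\bs a)\,\bs\eta+\bs\xi\,y(\bs b),
\ee
and $\bs L_q$ is its $q$-counterpart.

For generic $\lambda$, consider the $N$ vectors $\bs\psi(z)$ with $g(z)=\lambda$. At zero amplitude they are multiples of the columns of a Vandermonde matrix, so they are independent for small solitons. Therefore $\wh{\bs L}_p\bs L_q=\wt{\bs L}_q\bs L_p$ on such solitons. This is a rational identity of the kind treated in Proposition \ref{cons}, and the same proof extends it to every square completed by a flip. This finishes part (ii).
\medskip

\noindent{\bf\underline{Polynomial case}:} We use the method of \cite{Nij,BS}. Introduce a third shift, denoted by a bar, with parameter $r$, and put $\zeta=(\overline Z_{0,0},\dots,\overline Z_{N-2,0})$. Replace the hat by the bar and $q$ by $r$ in \eqref{corner} and \eqref{face}. The quantities $\overline w$, $\Delta$ and $H_r$ are affine in $\zeta$. So these equations take the form
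\[ \Delta\,(1,\wt\zeta)^T=\mathcal L_p(r)\,(1,\zeta)^T, \]
with an $N\times N$ matrix $\mathcal L_p(r)$ that depends on $Z,\wt Z$ and is polynomial in the spectral parameter $r$. At the zero solution it is block diagonal, with blocks $p-r$ and $p$ plus the companion matrix of $g_r$. It is therefore generically invertible, by \eqref{G}. Proposition \ref{cac} now says that $\wh{\mathcal L}_p\mathcal L_q$ and $\wt{\mathcal L}_q\mathcal L_p$ agree up to a scalar factor. This is a Lax pair with values in ${\rm PGL}_N$, and it finishes part (iv).

\section{Conclusions}

Under the genericity condition \eqref{G}, the dispersion relations of the DL scheme fall into three classes. Those with a polynomial invariant give corner systems, among them the analogues of (A-2), (B-2) and (C-3) at every order. Those with only non-polynomial invariants give the consistent systems \eqref{rat}, but no corner system in any rational variables. All others give no reduction of the lattice KP relations, because repeated resonances spread the wave numbers over a Zariski dense set.

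For $d\ge3$ we have proved that scalar equations for $u$ exist, but we have not written them down or found their smallest stencil. Our classification concerns the scheme with the rational Cauchy kernel. The corresponding question for the elliptic kernel of \cite{NSZ}, and for the BKP and CKP schemes of \cite{FN}, is not treated here.

\section*{Appendix}

Put $T=(1+M)^{-1}$. From $\wt{\bs r}=(p+K)\bs r$ and $\bs s=\wt{\bs s}(p+K')$ we get $\wt M-M=\bs r\,\wt{\bs s}$. Hence
\[ \wt T=T-T\bs r\,\wt{\bs s}\,\wt T. \]
Multiplying by $\bs s\,h(K')$ on the left and by $f(K)\wt{\bs r}$ on the right gives \eqref{KP}.

Now suppose that $g(K)=g(K')$, and put $G=g(K)-g(-p)$. Then $G\bs r=g_p(K)\wt{\bs r}$ and $\wt{\bs s}G=\bs s\,g_p(K')$. Entry by entry,
\[ (GM-MG)_{ij}=r_is_j\,\bs b(\kappa_j)\bs a(k_i),\qquad (GM-\wt MG)_{ij}=\wt r_is_j\,\bs b_p(\kappa_j)\bs a_p(k_i). \]
We insert these in the identities
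\[ TG-GT=T(GM-MG)T,\qquad \wt TG-GT=\wt T(GM-\wt MG)T. \]
The first, placed between $\bs s\,h(K')$ and $f(K)\bs r$, is \eqref{red}. The second, placed between $\wt{\bs s}\,h(K')$ and $f(K)\bs r$, is \eqref{redp}.

Finally, appending $(z,z',c)$ borders $1+M$ by a column $c\,\bs m$, a row $\bs m'$ and a corner entry $1+O(c)$, where
\[ \bs m=(K-z')^{-1}\bs r/\rho(z'),\qquad \bs m'=\rho(z)\,\bs s\,(z-K')^{-1}. \]
By block inversion, $\fl fh$ changes by
\[ c\,\Big(\frac{h(z')}{\rho(z')}-\bs s\,h(K')\,T\bs m\Big)\Big(\rho(z)f(z)-\bs m'Tf(K)\bs r\Big)+O(c^2), \]
which is \eqref{var}.

\end{document}
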